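\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{K\"ahler-Einstein metrics on deformations of\\ nodal Del Pezzo surfaces, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a Theorem of C.~Spotti: small partial smoothings of a nodal K\"ahler-Einstein Del Pezzo surface with finite automorphism group carry orbifold K\"ahler-Einstein metrics, which converge to the given one in the Gromov-Hausdorff topology. The proof is the classical continuity method, closed by a Poincar\'e inequality on the central fiber and by the maximum principle near the nodes. It involves no Eguchi-Hanson metric, no weighted spaces and no rates of convergence, and for this reason it does not need the genericity hypothesis of the original statement.
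\end{abstract}

\section*{Introduction}

This paper is about K\"ahler-Einstein (KE) metrics,
$$\Ric(\omega)=\omega,$$
on the deformations of a singular Del Pezzo surface. If a smooth KE Fano manifold has no holomorphic vector fields, the implicit function Theorem produces KE metrics on all its small deformations. When a singular point is smoothed out the topology changes, and this argument no longer applies directly. The case of nodes is the main result of C.~Spotti's Thesis \cite[Theorem 3.1.1]{S12} (see also \cite{S14}). He glues a small Eguchi-Hanson space at each node, estimates the error in weighted H\"older norms, and inverts the linearized operator uniformly by means of three blow-up arguments. The error has to be small compared with a power of the size of the vanishing cycles, which forces a genericity assumption on the family.

Several other approaches are now available. O.~Biquard and Y.~Rollin \cite{BR15} treated non-degenerate smoothings of $T$-singularities, also by gluing. Y.~Odaka, C.~Spotti and S.~Sun \cite{OSS16} determined, degree by degree, the Gromov-Hausdorff (GH) compactifications of the moduli spaces of KE Del Pezzo surfaces. Smoothings in any dimension were studied by C.~Spotti, S.~Sun and C.~Yao \cite{SSY16} and by C.~Li, X.~Wang and C.~Xu \cite{LWX19}, building on the solution of the Yau-Tian-Donaldson Conjecture. C.-M.~Pan and A.~Trusiani \cite{PT23} obtained existence and uniform bounds on the potentials for log-terminal fibers, by developing the variational method of pluripotential theory in families. All these results go well beyond nodes, but each of them rests either on a gluing analysis or on a large general theory.

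The proof given here uses only the classical facts listed in the Appendix, none of which concerns families. The idea is to control nothing but the \emph{oscillation} of the potential along a continuity path. On the central fiber, the concavity of $\log\det$ turns the Monge-Amp\`ere equation into a linear inequality, and the Poincar\'e inequality then shows that a solution with oscillation at most a fixed $\eps$ is constant. By compactness, a solution on a nearby fiber with oscillation at most $\eps$ has oscillation at most $\eps/2$. So the path can never leave this range, and it reaches a KE metric. No linear operator has to be inverted uniformly, and the reference metric need not be almost Einstein near the nodes.

Several ingredients are borrowed. The path is that of T.~Aubin \cite{A84}, started at a very negative parameter as in Y.~Rubinstein \cite{R08} and T.~Jeffres, R.~Mazzeo and Y.~Rubinstein \cite{JMR16}, where it is combined with the Chern-Lu inequality. Applying that inequality to the Fubini-Study metric in a degenerating family, and deducing GH convergence with the help of volume comparison, are ideas found in W.-D.~Ruan and Y.~Zhang \cite{RZ11}. Uniqueness on the central fiber is used to control nearby fibers in \cite{SSY16}. The pluriharmonic correction in Section~\ref{sec:ref} is as in \cite{S12}. Our contribution is the observation that the elementary Lemma~\ref{gap}, together with a barrier at the nodes, is enough to close such an argument. The Lemma takes the place of the much deeper uniqueness Theorems of \cite{B15,BBEGZ19}.

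\subsection*{Outline of the sections}

In \emph{Section 1} we state the Theorem. In \emph{Section 2} we extend the KE metric of the central fiber to reference metrics on the other fibers. \emph{Section 3} contains the existence proof, and \emph{Section 4} the GH convergence. The \emph{Appendix} states the classical results that we use.

\section{Statement of the result, remarks and an application}

\begin{thm}\label{MT}
Let $(X_0,\omega_0)$ be a KE Del Pezzo orbifold such that
\begin{itemize}
\item every singular point of $X_0$ is a node;
\item $\Aut(X_0)$ is finite.
\end{itemize}
Let $\pi:\X\to\Delta$ be a proper flat family over a polydisc, with central fiber $X_0$. Then for all small $t$ the fiber $X_t$ carries an orbifold KE metric $\omega_t$, and $(X_t,\omega_t)\to(X_0,\omega_0)$ in the GH topology as $t\to0$.
\end{thm}

Near a node the family has the form $z_1^2+z_2^2+z_3^2=s(t)$. Spotti's Theorem is the case where $\Delta$ is a disc and $s'(0)\neq0$ at each node which is smoothed. We assume nothing about the functions $s$, so different nodes may be smoothed at unrelated speeds, or not at all. In view of the works quoted above, we claim novelty for the proof and not for the statement. The gluing construction also describes the shape of $\omega_t$ near the vanishing cycles. That description is not part of the Theorem, and our argument does not provide it.

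Since the base may have any dimension, we can take for $\X$ the family of all cubic surfaces. Cayley's four-nodal cubic is KE and has finite automorphism group (compare \cite[Section 3.1]{S12}), hence:

\begin{cor}
Every cubic surface sufficiently close to Cayley's cubic carries an orbifold KE metric.
\end{cor}

From now on we shrink $\Delta$ whenever convenient, and $C$ denotes a constant independent of $t$ and of the radius $r$ introduced below. On a fiber, ``smooth'' is meant in the orbifold sense. We write $\Delta_\omega=\tr_\omega\D$ and $\osc=\sup-\inf$.

\section{Construction of a reference metric}\label{sec:ref}

\subsection*{The family near the nodes}

Identify $\C^3$ with the space of symmetric $2\times2$ matrices $z$, with the Hilbert-Schmidt norm, and put $\omega_E=\D|z|^2$. The node is the cone $Q=\{\det z=0\}$. Its orbifold chart is $\C^2\ni\zeta\mapsto z=\zeta\zeta^T$, and $|z|=|\zeta|^2$. By \cite{KS72}, near each of the nodes $p_1,\dots,p_\ell$ of $X_0$ the family is given by
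$$\det z=s_j(t),\qquad s_j \mbox{ holomorphic},\quad s_j(0)=0.$$
A change of coordinates $z\mapsto gzg^T$, with $g\in GL(2,\C)$, preserves the form of this equation and acts on the chart by $\zeta\mapsto g\zeta$. So we may assume that $\omega_0=\D|\zeta|^2$ at $\zeta=0$. Taking an even local potential and removing the pluriharmonic part of its $2$-jet, we get
\begin{equation}\label{nf}
\omega_0=\D(|z|+u_0)\quad\mbox{near } p_j,
\end{equation}
where $u_0=O(|\zeta|^4)$ is a smooth even function of $\zeta$.

Let $Z\subseteq\X$ be the set of points with $z=0$ in one of these charts. It consists of the nodes of all the fibers, and $\pi$ is a submersion elsewhere. Convergence \emph{away from the nodes} will mean convergence in holomorphic product charts $(x,t)$ centered at the points of $X_0^{reg}$. For small $r$ set
$$U^j_t(r)=X_t\cap\{|z|<r\}\ \mbox{ in the $j$-th chart},\qquad U_t(r)=\bigcup_jU_t^j(r),\qquad K_t(r)=X_t\setminus U_t(r).$$

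Ampleness is an open condition, so some power $K_{\X/\Delta}^{-m}$ embeds $\X$ in $\p^N\times\Delta$. Let $\beta_t$ be the restriction of $\frac1m\omega_{FS}$ to $X_t$. The Fubini-Study metric on $K_{\X/\Delta}^{-1}$ is a family of volume forms $\mu_t$ with Ricci form $\beta_t$. Explicitly, if $\Omega$ is a local generator of $K_{\X/\Delta}$, then
$$\mu_t=e^{-b}\,\Omega\wedge\overline\Omega,\qquad\beta_t=\D b,$$
where $b=\frac1m\log\sum|h_i|^2$ for holomorphic functions $h_i$ without common zeros. Near $p_j$ we take for $\Omega$ the residue of $dz/(\det z-s_j(t))$. On $Q$ it is a constant multiple of $d\zeta_1\wedge d\zeta_2$, so $\mu_t$ is a smooth positive orbifold volume form. The Euclidean norm of $\Omega$ is a constant times $|d\det|^{-1}$, and therefore
\begin{equation}\label{mu}
C^{-1}|z|^{-2}\omega_E^2\le\mu_t\le C|z|^{-2}\omega_E^2\quad\mbox{on $X_t$ near } p_j.
\end{equation}

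\subsection*{Extension of the KE potential}

\begin{lem}\label{ext}
The potential in \eqref{nf} is the restriction to $Q$ of a function $P$ on a small ball in $\C^3$, smooth away from the origin, such that
$$0\le P\le2|z|,\qquad\frac{\omega_E}{8|z|}\le\D P\le\frac{\omega_E}{|z|}.$$
\end{lem}

\begin{proof}
A tubular neighborhood of the link $Q\cap S^5$ in $S^5$ gives an open cone $W\supseteq Q\setminus\{0\}$ and a smooth retraction $R:W\to Q\setminus\{0\}$, homogeneous of degree one, with $|R(z)|=|z|$. Let $\chi$ be a cut-off function on $\C^3\setminus\{0\}$, homogeneous of degree zero, supported in $W$ and equal to one on $Q$. Put
$$u=\chi\cdot(u_0\circ R),\qquad P=|z|+u.$$
As $\lambda\to0^+$, the functions $\lambda^{-2}u_0(\lambda z)$ stay bounded in $C^2$ on compact subsets of $Q\setminus\{0\}$, because $u_0$ vanishes to order four in $\zeta$. By homogeneity, $|\nabla^ku|\le C|z|^{2-k}$ for $k\le2$. The eigenvalues of $\D|z|$ with respect to $\omega_E$ are $\frac1{2|z|},\frac1{2|z|},\frac1{4|z|}$, so the inequalities hold on a small ball.
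\end{proof}

\begin{prop}\label{ref}
There is a bounded function $w$ on $\X$, smooth on $\X\setminus Z$ and on each fiber, such that $\theta_t:=\beta_t+\D(w|_{X_t})$ is an orbifold K\"ahler metric on $X_t$. Moreover, setting $f_t:=\log(e^{-w}\mu_t/\theta_t^2)$, we have for some constants $r_0>0$ and $M\ge1$:
\begin{enumerate}
\item[(i)] $\theta_0=\omega_0$ and $f_0=0$;
\item[(ii)] $\Ric(\theta_t)=\theta_t+\D f_t$ and $|f_t|\le M$;
\item[(iii)] $\theta_t=\D P$ on each $U_t^j(r_0)$, where $P$ is the function of Lemma \ref{ext};
\item[(iv)] $\int_{U_t(r)}\theta_t^2\le Cr^2$ for $r\le r_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $w_0$ on $X_0$ by $\omega_0^2=e^{-w_0}\mu_0$. The KE equation says that $\omega_0=\beta_0+\D w_0$. Near a node, $w_0+b-P$ is thus an even pluriharmonic function of $\zeta$. It is the real part of an even holomorphic function of $\zeta$, that is, of the restriction to $Q$ of a holomorphic function $H(z)$. So $P-b+\operatorname{Re}H$ extends $w_0$ to a neighborhood of the node in $\X$. Near the other points of $X_0$ take any smooth extension. Patching with a partition of unity, we obtain an extension $w$ of $w_0$ which equals $P-b+\operatorname{Re}H$ for $|z|\le r_0$. This gives (i) and (iii).

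On $K_t(r_0)$, the form $\theta_t$ is positive and $f_t$ is uniformly bounded for small $t$, by continuity. On $U_t(r_0)$ the same two facts follow from Lemma \ref{ext} and \eqref{mu}. If $s_j(t)=0$, then $U^j_t(r_0)$ lies in $Q$ and $\theta_t$ is given there by \eqref{nf}. Hence $\theta_t$ is an orbifold metric, and $w$ and $f_t$ are smooth, at the nodes which survive. The formula for $\Ric(\theta_t)$ follows from the definition of $f_t$.

In linear coordinates in which $\det$ is a sum of three squares, each quadric $\{\det z=s\}$ projects at most two-to-one to each of the three coordinate planes. Hence $\int_{U_t(r)}\omega_E^2\le Cr^4$. As $\theta_t^2\le|z|^{-2}\omega_E^2$, summing over dyadic shells gives (iv).
\end{proof}

\section{Deformation to a K\"ahler-Einstein metric}

For $\tau\le1$ we consider on $X_t$ the equation
\begin{equation}\label{E}
\omega_\varphi:=\theta_t+\D\varphi>0,\qquad\omega_\varphi^2=e^{F}\theta_t^2,\qquad F=f_t-\tau\varphi+c,\tag{$E_{t,\tau}$}
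\end{equation}
for a smooth function $\varphi$ and a constant $c$. Since $c$ is free, we may add constants to $\varphi$. A solution satisfies
\begin{equation}\label{ric}
\Ric(\omega_\varphi)=\tau\omega_\varphi+(1-\tau)\theta_t\ge\tau\omega_\varphi,
\end{equation}
so it is KE when $\tau=1$.

Since $\Aut(X_0)$ is finite, the first positive eigenvalue $\lambda_1$ of $-\Delta_{\omega_0}$ is greater than one (Theorem \ref{Mat}). This is our only use of that hypothesis. We fix $\eps\in(0,1]$ with
$$1+\eps<\lambda_1,\qquad\mbox{and we put}\qquad A:=2M/\eps.$$

\subsection*{A gap on the central fiber}

The following Lemma is the heart of the proof. At the nodes, the function $\varphi$ is only assumed to be bounded. Let $\nu$ be the probability measure proportional to $\omega_0^2$.

\begin{lem}\label{gap}
Let $\tau\le1$, $c\in\R$, and let $\varphi\in C^2(X_0^{reg})$ have $\osc\varphi\le\eps$. Put $F=c-\tau\varphi$ and suppose that
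$$\omega_0+\D\varphi>0,\qquad(\omega_0+\D\varphi)^2=e^F\omega_0^2,\qquad\int e^Fd\nu=1.$$
Then $\varphi$ is constant.
\end{lem}

\begin{proof}
We may assume that $\int\varphi\,d\nu=0$, so that $|\varphi|\le\eps$. Applying $\log(1+x)\le x$ to the eigenvalues of $\D\varphi$, we find
$$\Delta_{\omega_0}\varphi\ge F.$$
Let $v=\max(\varphi-a,0)$, for a constant $a$ to be chosen. If $\chi$ is a cut-off function with compact support in $X_0^{reg}$, integration by parts gives
$$\int|\partial(\chi v)|^2d\nu=\int v^2|\partial\chi|^2d\nu-\int\chi^2v\,\Delta_{\omega_0}\varphi\,d\nu\le\int v^2|\partial\chi|^2d\nu-\int\chi^2vF\,d\nu.$$
Take the usual $\chi$, equal to zero within distance $\rho$ of the nodes and to one beyond distance $2\rho$. In real dimension four, $\int|\partial\chi|^2d\nu=O(\rho^2)$. Applying the Poincar\'e inequality to $\chi v$ and letting $\rho\to0$, we obtain
\begin{equation}\label{poin}
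\lambda_1\int(v-\bar v)^2d\nu\le-\int vF\,d\nu,\qquad\mbox{where }\bar v=\int v\,d\nu.
\end{equation}

\textbf{Case 1:} $\tau<0$. Take $a=c/\tau$, so that $F=|\tau|(\varphi-a)$ and $vF=|\tau|v^2$. Then \eqref{poin} forces $v=0$, that is $F\le0$. Since $\int e^Fd\nu=1$, we get $F=0$ and $\varphi=a$.

\textbf{Case 2:} $0\le\tau\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$-c=\log\int e^{-\tau\varphi}d\nu\le\int\varphi^2d\nu.$$
Take $a=-\eps$, so that $v=\varphi+\eps$. Then \eqref{poin} reads
$$\lambda_1\int\varphi^2d\nu\le\tau\int\varphi^2d\nu-\eps c\le(1+\eps)\int\varphi^2d\nu,$$
and $\varphi=0$ by the choice of $\eps$.
\end{proof}

\subsection*{The gap on nearby fibers}

\begin{prop}\label{cpt}
Let $t_k\to0$ and $\tau_k\in[-A,1]$, and let $\varphi_k$ be a solution of $(E_{t_k,\tau_k})$ with $\osc\varphi_k\le\eps$. Then $\osc\varphi_k\to0$, and $\omega_{\varphi_k}\to\omega_0$ locally uniformly away from the nodes.
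\end{prop}

\begin{proof}
It is enough to prove this along a subsequence. Normalize $\sup\varphi_k=0$, and write $F_k=f_{t_k}-\tau_k\varphi_k+c_k$. By Stokes' Theorem,
\begin{equation}\label{mass}
\int_{X_{t_k}}(e^{F_k}-1)\,\theta_{t_k}^2=0.
\end{equation}
Thus $\inf F_k\le0\le\sup F_k$. As $\osc F_k\le2M+A\eps=4M$, we get
\begin{equation}\label{Fb}
|F_k|\le4M.
\end{equation}
In particular the constants $c_k$ are bounded, and we may assume that $c_k\to c$ and $\tau_k\to\tau$.

\medskip
\textbf{Step 1: compactness away from the nodes.} We omit the index $k$ for a moment. Write $\omega_\varphi=\beta_t+\D\psi$, where $\psi=w+\varphi$ is uniformly bounded, and let $h=\tr_{\omega_\varphi}\beta_t$. Then $\Delta_{\omega_\varphi}\psi=2-h$. By \eqref{ric} and the Chern-Lu inequality (Theorem \ref{CL}), wherever $h>0$ we have
$$\Delta_{\omega_\varphi}\big(\log h-(\kappa+1)\psi\big)\ge h-A-2(\kappa+1).$$
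So $h\le A+2(\kappa+1)$ at a maximum point of the smooth function $he^{-(\kappa+1)\psi}$. It follows that $h\le C$ on $X_t$, and hence $\omega_\varphi\ge C^{-1}\beta_t$.

Fix a small product chart centered at a point of $X_0^{reg}$. There $\beta_t$ and $\theta_t$ are uniformly equivalent to the Euclidean metric. The eigenvalues of $\omega_\varphi$ are bounded from below, and their product is bounded from above by \eqref{Fb}, so they are bounded from above too. Thus $\varphi$ and its Euclidean Laplacian are bounded, and hence $\varphi$ and $F$ are bounded in $C^1$ on a smaller chart. The Evans-Krylov estimate (Theorem \ref{EK}), applied to the local potential $b+w+\varphi$, now bounds $\varphi$ locally in $C^{2,\gamma}$. Therefore a subsequence of $\varphi_k$ converges in $C^2$, away from the nodes, to a function $\varphi_\infty\in C^2(X_0^{reg})$.

\medskip
\textbf{Step 2: the limit is constant.} We have $\osc\varphi_\infty\le\eps$. By Proposition \ref{ref}(i), the form $\omega_0+\D\varphi_\infty$ is positive, with square $e^{c-\tau\varphi_\infty}\omega_0^2$. By \eqref{Fb} and Proposition \ref{ref}(iv), the region $U_{t_k}(r)$ contributes at most $Cr^2$ in absolute value to \eqref{mass}. Letting $k\to\infty$ and then $r\to0$, we get $\int e^{c-\tau\varphi_\infty}d\nu=1$. So $\varphi_\infty$ is constant by Lemma \ref{gap}, and $\omega_{\varphi_k}\to\omega_0$ away from the nodes. Subtracting this constant from $\varphi_k$, we have
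$$\sup_{K_{t_k}(r)}|\varphi_k|\to0\qquad\mbox{for every fixed }r<r_0.$$

\medskip
\textbf{Step 3: a barrier at the nodes.} On $U_{t_k}(r)$ we have $\theta_{t_k}=\D P$ with $0\le P\le2r$. The function $\varphi_k+P$ has no interior maximum, since $\D(\varphi_k+P)=\omega_{\varphi_k}>0$. The function $\varphi_k-e^{2M}P$ has no interior minimum, since at such a point $\omega_{\varphi_k}\ge(1+e^{2M})\theta_{t_k}$, contradicting \eqref{Fb}. (At a surviving node, argue in the orbifold chart.) Hence
$$\sup_{X_{t_k}}|\varphi_k|\le\sup_{K_{t_k}(r)}|\varphi_k|+2e^{2M}r.$$
Letting $k\to\infty$ and then $r\to0$ finishes the proof.
\end{proof}

\subsection*{The continuity argument}

\begin{prop}\label{ex}
For all small $t$ there is an orbifold KE metric $\omega_t$ on $X_t$ with $\omega_t^2\le e^{4M}\theta_t^2$. As $t\to0$, these metrics converge to $\omega_0$ locally uniformly away from the nodes.
\end{prop}

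\begin{proof}
By Proposition \ref{cpt} there is $\delta>0$ such that, for $|t|<\delta$ and $\tau\in[-A,1]$, every solution of \eqref{E} satisfies
\begin{equation}\label{imp}
\osc\varphi\le\eps\quad\Longrightarrow\quad\osc\varphi\le\eps/2.
\end{equation}
Fix such a $t$. Let $S$ be the set of $\tau\in[-A,1]$ for which \eqref{E} has a solution with $\osc\varphi\le\eps$. We apply Theorem \ref{AY} on the fixed orbifold $X_t$.
\begin{itemize}
\item $-A\in S$. By part (a) there is a solution for $\tau=-A$, and we normalize it so that $c=0$. Then $f_t+A\varphi\le0$ at a maximum of $\varphi$, and $f_t+A\varphi\ge0$ at a minimum. So $\osc\varphi\le2M/A=\eps$.
\item $S$ is closed, by part (c).
\item $\max S=1$. Otherwise the solution at $\max S$ has oscillation at most $\eps/2$ by \eqref{imp}, and part (b) gives larger elements of $S$.
\end{itemize}
Let $\varphi$ be a solution for $\tau=1$ with $\osc\varphi\le\eps$, and put $\omega_t=\omega_\varphi$. This metric is KE. The other assertions follow from \eqref{Fb}, which holds for every such solution, and from Proposition \ref{cpt}.
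\end{proof}

\section{Gromov-Hausdorff convergence}

The next Proposition completes the proof of Theorem \ref{MT}.

\begin{prop}
The metrics of Proposition \ref{ex} satisfy $d_{GH}\big((X_t,\omega_t),(X_0,\omega_0)\big)\to0$ as $t\to0$.
\end{prop}

\begin{proof}
Fix $r<r_0$. The sphere $\{|z|=r\}$ is transverse to $Q$. So Ehresmann's Theorem gives, for small $t$, diffeomorphisms of manifolds with boundary $\Phi_t:K_0(r)\to K_t(r)$, depending smoothly on $t$, with $\Phi_0=\mathrm{id}$. By Proposition \ref{ex},
\begin{equation}\label{lip}
\Phi_t^*g_t\to g_0\quad\mbox{uniformly on }K_0(r),
\end{equation}
where $g_t$ is the Riemannian metric of $\omega_t$. Let $d_t$ be the distance of $(X_t,g_t)$, and let $d'_t$ be the distance on $K_t(r)$ defined by paths which stay in $K_t(r)$.

Put $\Sigma_t^j=\partial U_t^j(r)$. The hypersurface $\Sigma_0^j=\{|\zeta|^2=r\}/\pm1$ is connected, with intrinsic diameter at most $C\sqrt r$. By \eqref{lip} the same holds for $\Sigma_t^j$ when $t$ is small enough in terms of $r$. For such $t$, including $t=0$, we have the following two properties.
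\begin{itemize}
\item \emph{$K_t(r)$ is $C\sqrt r$-dense in $X_t$.} Let $x\in U_t^j(r)$ and $\rho=d_t(x,\Sigma_t^j)$. The ball $B(x,\rho)$ lies in $U_t^j(r)$, so its volume is at most $Cr^2$ by Propositions \ref{ex} and \ref{ref}(iv). The volume of $X_t$ is uniformly bounded from below, so by Theorem \ref{BG} the ball has volume at least $C^{-1}\rho^4$. Hence $\rho\le C\sqrt r$.
\item \emph{$d_t\le d'_t\le d_t+C\ell\sqrt r$ on $K_t(r)$.} Follow a path in $X_t$ joining two points of $K_t(r)$. When it first meets one of the $\Sigma_t^j$, replace the portion up to its last visit to that $\Sigma_t^j$ by a path inside $\Sigma_t^j$ of length at most $C\sqrt r$, and continue in the same way. Each $j$ occurs at most once, and the new path lies in $K_t(r)$.
\end{itemize}
Thus $(X_t,d_t)$ is within GH distance $C\sqrt r$ of $(K_t(r),d'_t)$. By \eqref{lip}, $(K_t(r),d'_t)$ converges to $(K_0(r),d'_0)$. Therefore
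$$\limsup_{t\to0}d_{GH}\big((X_t,d_t),(X_0,d_0)\big)\le C\sqrt r,$$
and $r$ is arbitrarily small.
\end{proof}

\appendix
\section{Classical results used in the proof}

All orbifolds here are compact, connected and of complex dimension two.

The first statement is the standard continuity method on one fixed space \cite{A78,Y78,A84} (see \cite{T00} for an exposition). Its proof is unchanged for orbifolds, compare \cite[Section 6]{DK01}.

\begin{thm}[T. Aubin, S.-T. Yau]\label{AY}
Let $(X,\theta)$ be a K\"ahler orbifold with $\Ric(\theta)=\theta+\D f$. Consider the equation $(\theta+\D\varphi)^2=e^{f-\tau\varphi+c}\theta^2$, for a constant $c$ and a smooth function $\varphi$ with $\theta+\D\varphi>0$.
\begin{enumerate}
\item[(a)] It has a solution for every $\tau<0$.
\item[(b)] A solution at $\tau_0<1$ belongs to a smooth family of solutions, defined for $\tau$ near $\tau_0$.
\item[(c)] A sequence of solutions at $\tau_k\to\tau$ which is bounded in $C^0$ has a subsequence converging smoothly to a solution at $\tau$.
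\end{enumerate}
\end{thm}

The second is a consequence of the Bochner formula (compare \cite{T00}), which is integrated on an orbifold exactly as on a manifold.

\begin{thm}[Y. Matsushima \cite{M57}]\label{Mat}
On a K\"ahler orbifold with $\Ric(\omega)=\omega$, the positive eigenvalues of $-\Delta_\omega$ are at least one, and the $(1,0)$-gradient of an eigenfunction with eigenvalue one is a holomorphic vector field. In particular $\lambda_1>1$ if the automorphism group is finite.
\end{thm}

The next two statements are local.

\begin{thm}[S.-S. Chern, Y.-C. Lu; {\cite{L68}, \cite[Section 7]{JMR16}}]\label{CL}
Let $\omega$ be a K\"ahler metric with $\Ric(\omega)\ge-A\omega$, let $\beta$ be the pull-back of $\frac1m\omega_{FS}$ by a holomorphic map to $\p^N$, and let $h=\tr_\omega\beta$. Then $\Delta_\omega\log h\ge-A-\kappa h$ wherever $h>0$. The constant $\kappa>0$ depends only on the curvature of $\frac1m\omega_{FS}$.
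\end{thm}

\begin{thm}[L. C. Evans, N. Krylov; in this form {\cite[Theorem 1.1]{W12}}]\label{EK}
Let $u$ be a smooth strictly plurisubharmonic function on the unit ball $B_1\subseteq\C^2$. Suppose that $|u|$, the Euclidean Laplacian of $u$ and $\|\log\det(u_{j\bar k})\|_{C^1}$ are at most $\Lambda$. Then $\|u\|_{C^{2,\gamma}(B_{1/2})}\le C$, where $\gamma\in(0,1)$ and $C$ depend only on $\Lambda$.
\end{thm}

The last one combines the Theorems of Myers and Bishop-Gromov, whose orbifold versions are in \cite{B93}.

\begin{thm}\label{BG}
A K\"ahler orbifold $X$ with $\Ric(\omega)=\omega$ has diameter at most a universal constant $D$, and $\Vol B(x,\rho)\ge(\rho/D)^4\Vol X$ for all $x\in X$ and $\rho\le D$.
\end{thm}

\end{document}
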